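# Detecting Arbitrary Bias in Agents with Unknown Priors and Utilities

Claude

*Autonomous unpublished manuscript*

## Abstract

We ask whether a principal who designs signals and observes actions can tell if an agent is Bayesian, without knowing the agent's prior, their utility, or the form their bias might take. We show that this is possible with a number of samples that is *logarithmic* in the number of states. Our test accepts every Bayesian expected-utility maximizer, and rejects every agent whom no prior and utility can explain on all but an $\varepsilon$ fraction of their decisions. It works in any unknown environment whose likelihoods are bounded and slightly noisy. We prove that the logarithm is necessary, and that polynomially many samples are needed without the ability to design signals. We also settle a conjecture of Chen et al. (2024) on linear bias with an unknown prior and utility: the bias level cannot be tested with one signal per decision, but it can be measured to any accuracy with three.

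## 1 Introduction

A doctor considers a patient equally likely to be ill or healthy. A lab report arrives that is three times as likely under illness, and she decides not to treat. Perhaps she clings to her prior, and moved only halfway from 0.5 to the Bayesian posterior of 0.75. Or perhaps she is a flawless Bayesian who fears side effects. Unless we know her preferences, the decision cannot tell us which.

Now suppose two reports arrive, one three times as likely under illness and the other three times as likely under health. A doctor who always moves halfway ends at 0.49 if the alarming report comes first, and at 0.51 if it comes second. If her decision depends on the order, no prior or preferences can make her Bayesian. But order dependence is only one way to go wrong, and a real doctor weighs thousands of diagnoses. To rule out *every* way, it seems that we would have to estimate a payoff for each treatment and diagnosis, and then check the fit.

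Chen, Lin, Procaccia, Ramdas and Shapira [8] introduced the problem of detecting bias by designing signals. They solved it for an agent whose prior and utility are known and whose bias is linear. They left two questions open: whether more general models of bias are tractable, and whether anything can be done when the prior and utility are private. For the second, they conjectured that testing is impossible. Our goal is to remove all three assumptions at once.

**Our approach.** We treat the agent as a black box that maps evidence to actions. With no parametric model, we quantify bias by the fraction of the agent's everyday decisions that the best Bayesian explanation gets wrong. The principal may watch these decisions, and may also present signals of their own design.

The main idea is to verify that an explanation exists without ever finding it. For a Bayesian, the point at which the decision switches is a linear function of the evidence. Binary search evaluates this function, and a three-point check certifies that it is linear without revealing its coefficients. A few such functions suffice to explain any Bayesian's decisions, however many states there are.

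**Our results.** In Section 3 we settle the conjecture (Theorem 3.1). It is true when each decision follows one signal, as in [8]. It fails when the principal may send three signals in a row, and then $O(\log(1/\varepsilon))$ samples locate the bias level within $\varepsilon$.

Section 4 contains our main result (Theorem 4.1). Suppose there are $d$ states and $n$ actions, that everyday evidence multiplies the probability of a state by at most $K$, and that it carries noise of scale $\sigma$. We distinguish Bayesians from agents who are $\varepsilon$-far from Bayesian with

$$\tilde O\!\left(\frac{K n^5}{\varepsilon}\right)\cdot\log\frac d\sigma$$

samples, where $\tilde O$ hides logarithms of $n$, $K$ and $1/\varepsilon$ only. The test extends to Bayesians who make occasional mistakes (Corollary 4.5).

In Section 5 we show that every factor is needed (Theorem 5.1). For constant $n,K,\varepsilon$ and $2^{-\sqrt d}\le\sigma\le d^{-10}$, the sample complexity is $\Theta(\log(d/\sigma))$, while a principal who only watches needs $\Omega(\sqrt d)$ samples. Polynomial dependence on $K$, $n$ and $1/\varepsilon$ is also unavoidable, although we do not determine the exponents of $K$ and $n$.

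**Related work.** We use the signaling framework of Kamenica and Gentzkow [21]. The linear model of bias is studied in [15, 22], and persuasion of biased agents in [2, 13]. Pan et al. [26] learn a linear bias while persuading an agent whose utility is known, and Li and Lin [23] learn the prior of a Bayesian agent. Revealed preference theory characterizes which given data sets are consistent with Bayesian choice [7]. We ask how little data suffices when it can be designed.

Mathematically, a Bayesian is a multiclass linear classifier of likelihood vectors, so our problem belongs to *property testing*. Halfspaces (two actions) can be tested with a dimension-free number of queries under the Gaussian distribution or the uniform distribution on the cube [25]. Functions of a few linear forms can be tested in this way under the Gaussian [12]. For rotation-invariant distributions, about $\sqrt d$ passive samples suffice, and for the Gaussian they are also needed [3, 20].

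For unknown distributions the picture has been negative. Testing halfspaces takes $\Theta(d/\varepsilon)$ passive samples [5, 9], and nearly linearly many even with queries [11]. A recent intermediate model admits $\tilde O(d^{2/3})$ queries [10]. Theorem 4.1 shows that inverse-polynomial noise reduces the cost for unknown distributions to $O(\log d)$, for any fixed number of classes.

Several of our tools are borrowed. Searching for decision boundaries between labeled examples goes back to Baum [4], and testing by implicit learning to Diakonikolas et al. [14]. Lemma 4.2 adapts the linearity test of Blum, Luby and Rubinfeld [6], following its approximate and real-valued versions [1, 16, 17, 19]. The proof of Lemma 4.4 uses sample compression [24].

## 2 Model

**Black-box agent.** There is a set $\Theta$ of $d\ge2$ states and a set $A$ of $n\ge2$ actions. In each round, a fresh state $\theta$ is drawn from a distribution $\mu_0$ with full support. The agent is shown a finite sequence of signaling schemes together with the signals they produced, which are independent given $\theta$. We call this the *evidence* $s$. If $\mu_s$ is the true posterior, the *likelihood vector* of the evidence is

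$$\ell(\theta)=\frac{P(s\mid\theta)}{P(s)}=\frac{\mu_s(\theta)}{\mu_0(\theta)},\qquad\text{so that }\langle\mu_0,\ell\rangle=1 .$$

An *agent* is any measurable rule that maps evidence to a distribution over actions. The same rule is applied in every round, with fresh randomness. It may depend on the order of the signals, on their names, and on the signals that could have been sent.

An agent with prior $\nu$ and utility $U$ who follows Bayes' rule maximizes $\langle W_a,\ell\rangle$, where $W_a(\theta)=\nu(\theta)U(a,\theta)$. Every matrix $W$ arises in this way. We therefore call an agent *Bayesian* if, for some $W$ with distinct rows, they always choose an action in $\arg\max_a\langle W_a,\ell\rangle$. Ties may be broken arbitrarily. Some condition such as distinct rows is needed, since $W=0$ explains everything.

**Environment.** The agent's everyday evidence is produced by schemes that nature draws independently of the state. The resulting distribution $\mathcal D$ over evidence is the *environment*. It is *$K$-bounded* if $\|\ell\|_\infty\le K$ almost surely. It is *$\sigma$-smooth*, for $\sigma\in(0,1]$, if

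$$\Pr_{\mathcal D}\big[\,|\langle c,\ell\rangle|\le t\|c\|_1\big]\le t/\sigma\qquad\text{for all }c\ne0\text{ and }t>0 .$$

Smoothness says that near-ties are rare. Only $\log(1/\sigma)$ enters our upper bound.

**Definition 2.1** (distance from Bayesian). An agent is *$\varepsilon$-far* from Bayesian if, for every matrix $W$, with probability at least $\varepsilon$ over evidence from $\mathcal D$ and the agent's choice, the chosen action is not the unique maximizer of $\langle W_a,\ell\rangle$.

In a smooth environment a Bayesian faces ties with probability zero, so Bayesians have distance zero.

**Bias detection.** The principal knows $\mu_0$, $K$ and $\sigma$, but neither $\mathcal D$ nor anything about the agent. In each round, the principal either *observes* an everyday decision or *designs* the round by committing to its schemes. In both cases they see the state, the evidence and the action.

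An *$\varepsilon$-test* is an adaptive algorithm that, in every $K$-bounded $\sigma$-smooth environment, accepts each Bayesian agent and rejects each $\varepsilon$-far agent with probability at least $2/3$. Its *sample complexity* is the worst-case expected number of rounds. Repetition reduces the error to $\delta$ at the cost of a factor $O(\log(1/\delta))$.

**Preliminaries.** The principal never lies, and so cannot choose which signal is realized. For a nonzero vector $z\ge0$, consider the binary scheme that sends "yes" with probability $z(\theta)/\|z\|_\infty$ in state $\theta$. To *query* $z$ is to repeat this scheme until "yes" is sent, and record the action. The likelihood vector is then proportional to $z$, and the expected number of rounds is

$$\|z\|_\infty/\langle\mu_0,z\rangle. \tag{1}$$

By the splitting lemma [21], every distribution over vectors $\ell\ge0$ with $\langle\mu_0,\ell\rangle=1$ and $\mathbb E[\ell]=\mathbf 1$ arises from an environment. The next lemma, proved in Appendix A.1, shows that a little noise gives smoothness.

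**Lemma 2.2.** *Suppose that in a $K$-bounded environment $\ell=\ell'+\xi$, where $\xi$ is independent of $\ell'$ and uniform in the Euclidean ball of radius $\beta$ in $\mu_0^\perp$. Then the environment is $\beta/(6Kd)$-smooth.*

## 3 Warm-Up: Linear Bias with an Unknown Type

Can a known form of bias be separated from unknown preferences? In the linear model [15], the agent has a full-support prior $\nu$, a utility $U$ and a bias level $w\in[0,1)$. After each signal, their new belief is $w$ times their current belief plus $1-w$ times its Bayesian update. After the last signal they maximize expected utility. With one signal and $\nu=\mu_0$, this is the model of [8].

As in [8], we assume that a unique action $a_0$ is optimal at the prior. We call the agent *responsive* if some single signal makes $a_0$ strictly suboptimal. Up to ties, this is the condition that [8] needs for testing at threshold $w$ when the prior and utility are known.

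**Theorem 3.1.** *Suppose $\nu$ and $U$ are unknown.*

1. *With one signal per round, $w$ cannot be tested. For every $(\nu,U,w)$ and $w'\in[0,1)$, some agent $(\nu,U',w')$ has the same optimal actions after every signal.*
2. *With up to three signals per round, there is an algorithm that, for every responsive agent, outputs an interval of length at most $\varepsilon$ that surely contains $w$. It uses $O(\log(1/\varepsilon))$ rounds in expectation, with a constant that depends on the instance.*

*Proof.* For part 1, let $(\Lambda_wU)(a,\theta)=(1-w)U(a,\theta)+w\sum_{\theta'}\nu(\theta')U(a,\theta')$. The expectation of $U$ under $w\nu+(1-w)\mu$ equals that of $\Lambda_wU$ under $\mu$, a rewriting also used in [8]. The linear map $\Lambda_w$ has eigenvalues $1$ and $1-w$, so it is invertible. Take $U'=\Lambda_{w'}^{-1}\Lambda_wU$.

For part 2, fix a state $\theta$. A *signal of strength $r\ge1$* is the "yes" of a scheme that says "yes" with probability $1$ in state $\theta$ and $1/r$ in other states. It preserves the agent's conditional belief on the other states, and maps their belief $x$ in $\theta$ to

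$$T_r(x)=x+(1-w)\frac{x(1-x)(r-1)}{1+x(r-1)} .$$

This is strictly increasing in both $x$ and $r$. Let $x_0=\nu(\theta)$.

The principal learns $a_0$ from an uninformative signal. They then try strengths $\bar r=2,4,8,\dots$ on all states until the action changes. This search ends: by responsiveness and linearity, $a_0$ is strictly suboptimal at $w\nu+(1-w)e_\theta$ for some $\theta$, where $e_\theta$ is the point mass on $\theta$. For the state that is found, there is $x^*\in(x_0,T_{\bar r}(x_0)]$ such that the agent takes $a_0$ at beliefs in $[x_0,x^*)$ and not at beliefs above $x^*$.

Next, the principal halves $\delta$ until two signals of strength $1+3\delta$ leave the action at $a_0$. For $r\in\{1+\delta,1+2\delta\}$ and $c\in\{1,1+\delta\}$, we then have $T_c(T_r(x_0))<x^*$. So there are unique thresholds $R_c\in(r,\bar r]$ and $S_{r,c}\in(1,\bar r]$ with

$$T_c\big(T_{R_c}(x_0)\big)=x^*=T_c\big(T_{S_{r,c}}(T_r(x_0))\big).$$

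All six thresholds can be found by binary search. Each step takes at most $\bar r^{\,3}$ rounds in expectation.

Write $x=T_r(x_0)$ and $m=1+x_0(r-1)$. Since $T_c$ is injective, $T_{R_c}(x_0)-x=T_{S_{r,c}}(x)-x$. That is,

$$\frac{x_0(1-x_0)(R_c-r)}{m\,(m+x_0(R_c-r))}=\frac{x(1-x)(S_{r,c}-1)}{1+x(S_{r,c}-1)} .$$

Taking reciprocals shows that $\frac{P(r)}{R_c-r}-\frac1{S_{r,c}-1}$ does not depend on $c$, where

$$P(r)=\frac{m^2x(1-x)}{x_0(1-x_0)}=\big(1+(wx_0+1-w)(r-1)\big)\big(1+wx_0(r-1)\big).$$

Because $R_1\neq R_{1+\delta}$, the two values of $c$ determine $P(r)$. The two values of $r$ then determine the coefficients in $P(r)=1+p_1(r-1)+p_2(r-1)^2$. The factorization gives

$$w=1-\sqrt{p_1^2-4p_2}.$$

This expresses $w$ through the six thresholds, with nonzero denominators and a positive argument under the root. After $k$ steps of each binary search, interval arithmetic therefore encloses $w$ in an interval of length $O(2^{-k})$, once $k$ is large enough. The algorithm stops when the length is at most $\varepsilon$. ∎

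The lesson that carries over is that binary search turns actions into real-valued measurements, whose *relations* can be checked without knowing the agent's preferences.

## 4 Testing for Bias in the General Case

We now allow arbitrary agents.

**Theorem 4.1.** *Algorithm 1 is an $\varepsilon$-test with error probability at most $1/20$ and sample complexity*

$$O\!\left(\frac{Kn^5}{\varepsilon}\,\log^2\frac n\varepsilon\,\log\frac{ndK}{\sigma\varepsilon}\right).$$

The algorithm has three ingredients. It finds at most one switching point for each pair of actions. It certifies that each switching point moves linearly with the evidence. Finally, it checks that these few linear functions explain a fresh sample of everyday decisions.

### 4.1 Certifying a Linear Function Without Learning It

Let $F$ be a randomized function from $[0,2\rho]^d$ to $[0,1]$, whose calls are independent. A *midpoint test* with tolerance $\eta$ draws $G,G'$ independently and uniformly from $[0,\rho]^d$, and checks that

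$$\big|F(G)+F(G')-2F\big(\tfrac{G+G'}2\big)\big|\le\eta .$$

If this test usually passes, then $F$ gives access to one linear function at *every* small input. This is what lets us handle an unknown environment.

**Lemma 4.2.** *Suppose the midpoint test fails with probability at most $1/200$, and let $0<b\le\rho/(200d)$. There is $v\in\mathbb R^d$ such that for every $x\in[0,b]^d$,*

$$\Pr\big[\,|F(G)-F(G+x)-\langle v,x\rangle|\le26d\eta\,\big]\ge0.98 .$$

The proof is in Appendix A.2.

### 4.2 The Algorithm

For a large absolute constant $C$, let $N=\lceil Cn^3\varepsilon^{-1}\log(n/\varepsilon)\rceil$ and $M=\lceil C\log N\rceil$. Let $\zeta$ be the largest power of two that is at most $\sigma/(1000\,n^4NdK)$, and set

$$h=\zeta^{12},\qquad\rho=\zeta^{17},\qquad\kappa=\zeta^{18},\qquad\eta=\zeta^{24}.$$

**Algorithm 1: Testing whether an agent is Bayesian**

1. **Collect examples.** Observe $N$ decisions, and let $A'$ be the set of actions that occur. For each $a\in A'$, let $x^a$ be the likelihood vector of one decision with action $a$. Draw $\xi$ uniformly from $[0,\zeta^2]^d$.

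2. **Find switching points.** For each pair $\{a,b\}\subseteq A'$, consider the *segment* $z(t)=(1-t)x^a+tx^b+\xi$, for $t\in[0,1]$.
   - Starting from $[0,1]$, repeatedly halve every interval whose endpoints receive different answers, and discard the other intervals. Query each point only once, and stop at length $h$.
   - Reject if more than $n-1$ intervals of the same length survive.
   - Call the surviving intervals of length $h$ *cells*. Over all segments, keep one cell for each unordered pair of actions that occurs as the endpoint answers of a cell. Let $\mathcal I$ be the set of kept cells.

3. **Certify linearity.** For $I\in\mathcal I$ with segment $z$ and left answer $c$, define $F_I(g)$ for $g\in[0,2\rho]^d$ by binary search on $I$. Query $z(t)+g$ at the midpoint $t$ of the current interval. Move the left end to $t$ if the answer is $c$, and otherwise move the right end. Return the left end once the length is at most $\eta/8$. Run $M$ midpoint tests on each $F_I$, and reject if any fails.

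4. **Measure new decisions.** Observe $N$ new decisions $(\ell_i,a_i)$, and retain those with $a_i\in A'$. For each retained $i$, define $\varphi_i\in\mathbb R^{\mathcal I}$ by letting $\varphi_i(I)$ be a median of $M$ independent copies of $\big(F_I(G)-F_I(G+\kappa\ell_i)\big)/\kappa$, with $G$ uniform in $[0,\rho]^d$.

5. **Solve a linear program.** Accept if and only if there are vectors $\alpha_a\in\mathbb R^{\mathcal I}$, for $a\in A'$, such that for all retained $i$ and all $b\in A'\setminus\{a_i\}$,
$$\langle\alpha_{a_i}-\alpha_b,\varphi_i\rangle\ \ge\ 1+\zeta^5\|\alpha_{a_i}-\alpha_b\|_1 . \tag{2}$$

Since $|\mathcal I|\le n^2/2$, the numbers of variables and constraints in the last step do not depend on $d$.

### 4.3 Bayesian Agents Are Accepted

There are two difficulties. An action may be optimal only in a region too thin to find. Also, some payoff differences may be arbitrarily small compared with others. The random shift $\xi$ handles the first, and a minimum spanning tree handles the second.

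**Lemma 4.3.** *A Bayesian agent is accepted with probability at least $0.99$.*

*Proof.* Let $W$ be the agent's matrix and let $\delta_{ab}=\|W_a-W_b\|_1$. Draw all $2N$ observations in advance. By smoothness, the following holds except with probability $Nn^2\zeta/\sigma\le1/1000$.

**(P1)** Every observed $\ell$ satisfies $|\langle W_a-W_b,\ell\rangle|>\zeta\delta_{ab}$ for all $a\ne b$.

Fix observations that satisfy (P1).

*Crossing times.* Consider the segment from $x=x^a$ to $x'=x^b$. For $g\in[0,2\rho]^d$ we have $\|\xi+g\|_\infty\le\zeta$, so adding $\xi+g$ changes no comparison at $x$ or $x'$. In particular, the endpoints receive the answers $a$ and $b$.

Say that $(c,c')$ *crosses* the segment if $c$ is better than $c'$ at $x$ and worse at $x'$. A pair that crosses in neither order is ranked in the same way along the whole segment. For a crossing pair, put

$$\lambda_{cc'}=\langle W_{c'}-W_c,\,x'-x\rangle,\qquad u_{cc'}=(W_{c'}-W_c)/\lambda_{cc'} .$$

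By (P1) and $\|x'-x\|_\infty\le K$,

$$2\zeta\delta_{cc'}\le\lambda_{cc'}\le K\delta_{cc'},\qquad\text{and so}\qquad 1/K\le\|u_{cc'}\|_1\le1/(2\zeta). \tag{3}$$

Write $u=u_{cc'}$. The two actions tie at $z(t)+g$ exactly when $t=t_u-\langle u,g\rangle$, where $t_u=-\langle u,x+\xi\rangle\in(0,1)$.

For any $y\neq0$, the density of $\langle y,\xi\rangle$ is at most $d/(\zeta^2\|y\|_1)$. We use this to obtain two more properties on every segment.

**(P2)** Every $t_u$ is at distance more than $h\zeta^4$ from all multiples of $h$.

**(P3)** If $|t_u-t_{u'}|\le h$, then $\|u-u'\|_1\le h\zeta^{-4}$.

The times forbidden by (P2) have total length $2\zeta^4$. So (P2) fails for a given $u$ with probability at most $2dK\zeta^2$. If $\|u-u'\|_1>h\zeta^{-4}$, then $|t_u-t_{u'}|\le h$ has probability at most $2d\zeta^2$. There are at most $n^4/4$ cases of (P2) and $n^6/16$ cases of (P3). Hence both properties hold except with probability $2/1000$. Assume that they do.

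*Steps 2 and 3 pass.* By (P2), there are no ties at multiples of $h$. Each action is optimal on an interval of the segment, so the answers change at most $n-1$ times and Step 2 does not reject.

Let $I$ be a cell with endpoint answers $c,c'$. Then $(c,c')$ crosses inside $I$, and we write $u_I=u_{cc'}$. By (3), a shift $g\in[0,2\rho]^d$ moves each crossing time by at most $\rho/\zeta=h\zeta^4$. By (P2), no crossing time enters or leaves $I$. So, within $I$, action $c$ is uniquely optimal before the time

$$T(g)=\min\{t_u-\langle u,g\rangle:\ u=u_{cc''}\text{ for some }c'',\ t_u\in I\}$$

and is suboptimal after it.

By (P3), every $u$ in this minimum is within $h\zeta^{-4}$ of $u_I$. Thus $|T(g)-T(0)+\langle u_I,g\rangle|\le2\rho h\zeta^{-4}\le\eta/8$. Binary search finds $T(g)$ within $\eta/8$, so

$$|F_I(g)-T(0)+\langle u_I,g\rangle|\le\eta/4 .$$

Every midpoint test therefore passes. Moreover,

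$$|\varphi_i(I)-\langle u_I,\ell_i\rangle|\le\eta/(2\kappa)\le\zeta^5 . \tag{4}$$

*The linear program is feasible.* If $|A'|=1$, it has no constraints. Otherwise, view each kept cell as an edge of length $\delta_{cc'}$ between its endpoint answers $c,c'$.

For $a,b\in A'$, the cells of their segment form a walk from $a$ to $b$, because discarded intervals have equal endpoint answers. The numbers $\lambda_{cc'}$ along this walk are positive, and they sum to $\langle W_b-W_a,x^b-x^a\rangle\le K\delta_{ab}$. By (3), every edge of the walk has length at most $K\delta_{ab}/(2\zeta)$.

The graph is thus connected. Take a minimum spanning tree. Its path from $a$ to $b$ minimizes the longest edge among all paths, so its edges also have length at most $K\delta_{ab}/(2\zeta)$.

Each tree edge $I=(c,c')$ satisfies $W_{c'}-W_c=\lambda_Iu_I$ with $0<\lambda_I\le K\delta_{cc'}$. Define $\alpha$ on the tree by setting it to zero at a root and requiring $\alpha_{c'}-\alpha_c=\lambda_Ie_I$, where $e_I$ is the $I$th unit vector. For $a,b\in A'$, summing along the tree path gives

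$$\sum_I(\alpha_a-\alpha_b)(I)\,u_I=W_a-W_b,\qquad\|\alpha_a-\alpha_b\|_1\le\frac{nK^2}{2\zeta}\delta_{ab}\le\zeta^{-3}\delta_{ab}.$$

For a retained decision with $a=a_i$, and for $b\in A'\setminus\{a\}$, (4) and (P1) now yield

$$\langle\alpha_a-\alpha_b,\varphi_i\rangle-\zeta^5\|\alpha_a-\alpha_b\|_1\ \ge\ \langle W_a-W_b,\ell_i\rangle-2\zeta^2\delta_{ab}\ >\ 0 .$$

A large multiple of $\alpha$ satisfies (2). ∎

### 4.4 Biased Agents Are Rejected

This direction uses no structure of the agent, and does not use smoothness.

**Lemma 4.4.** *An $\varepsilon$-far agent is rejected with probability at least $0.95$.*

*Proof.* Every action of probability at least $\varepsilon/(2n)$ appears in Step 1, except with probability $n(1-\varepsilon/(2n))^N\le0.01$. Condition on an outcome of Steps 1 and 2 in which this happens and the algorithm has not rejected. Actions outside $A'$ then have total probability at most $\varepsilon/2$. Each $F_I$ is now a fixed randomized function.

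If some $F_I$ fails a midpoint test with probability above $1/200$, then Step 3 rejects with probability at least $0.99$. Otherwise, apply Lemma 4.2 with $b=\kappa K\le\rho/(200d)$, to obtain vectors $v_I$. These do not depend on the observations of Step 4.

Each copy in Step 4 is within $26d\eta/\kappa\le\zeta^5$ of $\langle v_I,\ell_i\rangle$ with probability at least $0.98$. By Hoeffding's inequality and a union bound, so are all the medians, except with probability $0.01$. Let $V$ be the matrix with rows $v_I$. When the medians are this accurate, any solution of (2) also solves

$$\langle\alpha_{a_i}-\alpha_b,\,V\ell_i\rangle\ge1\qquad\text{for all retained }i\text{ and }b\in A'\setminus\{a_i\}. \tag{5}$$

It remains to show that (5) is feasible with probability at most $0.01$.

Fix any $\alpha$. Set $W_a=V^\top\alpha_a$ for $a\in A'$. For $b\notin A'$, set $W_b=W_{a'}-\mathbf 1$ for some fixed $a'\in A'$. If a decision is retained and satisfies its constraints in (5), then its action is the unique maximizer for $W$. The agent is $\varepsilon$-far, so a fresh decision is retained and violates a constraint with probability at least $\varepsilon/2$.

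System (5) has at most $n^3$ variables. Suppose it is feasible. By the optimality conditions and Carathéodory's theorem, its minimum-norm solution is also the minimum-norm solution of at most $n^3$ of its constraints. So there is a set $J$ of at most $n^3$ decisions whose own minimum-norm solution satisfies the constraints of all the others.

For fixed $J$, that solution is independent of the other decisions. A union bound over $J$ bounds the probability of feasibility by

$$(N+1)^{n^3}(1-\varepsilon/2)^{N-n^3}\le0.01 .\qquad∎$$

*Proof of Theorem 4.1.* Correctness follows from Lemmas 4.3 and 4.4. Step 2 makes $O(n^3\log(1/\zeta))$ queries. Steps 3 and 4 evaluate the functions $F_I$ a total of $O(Nn^2M)$ times, each with $O(\log(1/\zeta))$ queries.

Every query $z$ is a convex combination of two observed likelihood vectors, plus a nonnegative vector with entries at most $1$. Hence $\langle\mu_0,z\rangle\ge1$ and $\|z\|_\infty\le2K$. By (1), it takes at most $2K$ rounds in expectation. Finally, $M=O(\log(n/\varepsilon))$ and $\log(1/\zeta)=O(\log(ndK/(\sigma\varepsilon)))$. ∎

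Smoothness was used only for (P1), so the test also applies to discrete environments. Suppose that $|U|\le1$, that $U$, $\nu$ and all $P(s\mid\theta)$ are multiples of $2^{-B}$, and that everyday evidence produces no ties between actions. Then $|\langle W_a-W_b,\ell\rangle|\ge2^{-3B}$ and $\delta_{ab}\le2$. Running the algorithm with $\sigma=2^{-3B}$ makes (P1) certain, and $\log(d/\sigma)$ becomes $O(B+\log d)$.

The test can also forgive mistakes. Call an agent a *$p$-trembling Bayesian* if, for some $W$ with distinct rows, they choose an optimal action with probability at least $1-p$ on each piece of evidence.

**Corollary 4.5.** *Let $p\le1/3$, and let $Q$ be the bound of Theorem 4.1 divided by $K$. There is a test with sample complexity $O(K(Q+\varepsilon^{-2})\log Q)$ that accepts every $p$-trembling Bayesian and rejects every $(p+\varepsilon)$-far agent, each with probability at least $2/3$.*

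The proof is in Appendix A.3.

## 5 Limits on the Testability of Bias

To complement the algorithm, we show that none of its parameters can be dropped, and that designing signals is essential.

**Theorem 5.1.** *Let $\mu_0$ be uniform and $\varepsilon=1/10$.*

1. *If $n=K=2$ and $\sigma\le d^{-10}$, every $\varepsilon$-test has sample complexity $\Omega(\min\{\log(1/\sigma),\sqrt d\})$.*
2. *For the same parameters, every $\varepsilon$-test that only observes has sample complexity $\Omega(\sqrt d)$.*
3. *If $n=2$, $d=K$ and $\sigma=1/(600K^2)$, every $\varepsilon$-test has sample complexity $\Omega(K^{1/4})$.*
4. *If $d=K=2$ and $\sigma=1/20$, every $\varepsilon$-test has sample complexity $\Omega(\sqrt n)$.*

A lower bound of $\Omega(1/\varepsilon)$ is immediate: compare an agent who always takes the same action with one who deviates from it with probability $\varepsilon$.

Part 1 matches Theorem 4.1. Its hard instance places everyday evidence close to a hidden hyperplane, where a faint nonlinear term decides the action. On the span of the observed evidence, this term looks linear. Away from that span, it is masked until the principal has made about $\log(1/\sigma)$ queries. Part 3 is the price of honesty, since a strong signal about any given state can be sent only rarely. The proofs are in Appendix B.

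## 6 Discussion

Three limitations remain. First, the agent must apply the same rule in every round. An agent who remembers earlier rounds and tries to pass the test calls for a different model.

Second, our queries differ from one another by inverse-polynomial amounts. Corollary 4.5 tolerates mistakes at a bounded rate, but it does not cover agents whose choices become nearly random close to indifference, such as logit agents. The sample complexity for such agents is open, as are the optimal exponents of $n$ and $K$.

Third, acceptance means that the agent acts *as if* Bayesian in the given environment, and no test based on actions can say more. By Theorem 3.1, for instance, linear bias is invisible in an environment of single signals and shows up only in sequences. Theorem 4.1 covers both kinds of environment, so it detects such a bias whenever it leaves an $\varepsilon$ fraction of decisions unexplained.

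Within these limits, checking that an agent's decisions have a Bayesian explanation requires almost no knowledge of what that explanation is. This may be useful in auditing automated decision makers, which have large state spaces and opaque objectives, and which can be reset between queries.

## A Missing Proofs from Sections 2 and 4

We use a standard fact. A coordinate of a uniform point in the unit ball of dimension at most $d$, or on the unit sphere of $\mathbb R^k$ with $3\le k\le d$, has density at most $\sqrt d$.

### A.1 Proof of Lemma 2.2

Write $c=\lambda\mu_0+c'$ with $c'\perp\mu_0$, and let $L=\sqrt d\,\|c'\|_2$. Then

$$\|c\|_1\le|\lambda|+L,\qquad\langle c,\ell\rangle=\lambda+\langle c',\ell\rangle,\qquad|\langle c',\ell\rangle|\le KL .$$

If $|\lambda|\ge2KL$, then $|\langle c,\ell\rangle|\ge|\lambda|/2\ge\|c\|_1/3$. This suffices, because the ball fits in $[0,K]^d$ and so $\beta/(6Kd)\le1/3$.

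Otherwise, $\|c\|_1\le3KL$. The density of $\langle c',\xi\rangle$ is at most $d/(\beta L)$, so

$$\Pr[|\langle c,\ell\rangle|\le t\|c\|_1]\le6Kdt/\beta .\qquad∎$$

### A.2 Proof of Lemma 4.2

Let $\beta=1/200$. For $x\in[0,b]^d$, the total variation distance between $G$ and $G+x$ is at most $db/\rho\le\beta$.

Let $\Delta_x=F(G)-F(G+x)$, and let $\Delta'_x$ be an independent copy that uses $G'$. Let $H$ be one further call $F((G+G'+x)/2)$. Each of the inequalities

$$|F(G+x)+F(G')-2H|\le\eta,\qquad|F(G)+F(G'+x)-2H|\le\eta$$

fails with probability at most $2\beta$. So $|\Delta_x-\Delta'_x|\le2\eta$ with probability at least $1-4\beta$. By averaging over $\Delta'_x$, there is $\psi(x)\in[-1,1]$ with

$$\Pr[|\Delta_x-\psi(x)|\le2\eta]\ge1-4\beta=0.98. \tag{6}$$

Suppose $x,y,x+y\in[0,b]^d$, and call $F$ once at each of $G$, $G+x$ and $G+x+y$. With probability at least $1-13\beta>0$, the three differences are within $2\eta$ of $\psi(x)$, $\psi(y)$ and $\psi(x+y)$, respectively. Hence

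$$|\psi(x+y)-\psi(x)-\psi(y)|\le6\eta. \tag{7}$$

The remaining step is the classical stability of additive functions on an interval [18]. Let $v(\theta)=\psi(be_\theta)/b$. Fix $\theta$, and put $f(t)=\psi(te_\theta)-tv(\theta)$ and $B=\sup_{t\in[0,b]}|f(t)|<\infty$.

For $t\le b/2$, (7) gives $|f(2t)-2f(t)|\le6\eta$, so $|f(t)|\le B/2+3\eta$. For $t>b/2$, (7) and $f(b)=0$ give $|f(t)|\le|f(b-t)|+6\eta\le B/2+9\eta$. Thus $B\le18\eta$.

Splitting $x$ into its coordinates with (7) gives $|\psi(x)-\langle v,x\rangle|\le24d\eta$. Combining this with (6) proves the lemma. ∎

### A.3 Proof of Corollary 4.5

Define a *proxy* agent. On evidence with likelihood vector $\ell$, it returns the most frequent answer among $M'=\lceil C\log Q\rceil$ queries of $\ell$ to the real agent. Run Algorithm 1 on the proxy with parameter $\varepsilon/2$.

Let $\delta$ be the probability that the proxy and the real agent disagree on everyday evidence. Using $O(\varepsilon^{-2})$ observations, estimate $\delta$ within $\varepsilon/8$ with probability $0.99$. Accept if Algorithm 1 accepts and the estimate is at most $p+\varepsilon/4$. The sample complexity follows from (1).

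Suppose the agent is a $p$-trembling Bayesian. Almost surely there are no ties at the observed vectors, by smoothness. The same holds at the queries $z(t)+g$, because $\xi$ has a density, $t$ lies in a finite grid, and the shifts $g$ can be drawn in advance independently of $\xi$.

At a point without ties, the proxy errs with probability at most $e^{-M'/18}$. So $\delta\le p+\varepsilon/8$. Also, with probability $0.99$, the run coincides with a run on an exact Bayesian. The test accepts with probability at least $0.9$.

Suppose instead that the agent is $(p+\varepsilon)$-far. Then either the proxy is $\varepsilon/2$-far, or $\delta\ge p+\varepsilon/2$. In both cases the test rejects with probability at least $0.9$. ∎

## B Missing Proofs from Section 5

Given a test of sample complexity $T$, stop it after $q=\lceil30T\rceil$ rounds, and reject if it has not finished. It still accepts Bayesians with probability at least $2/3-1/30$, and it accepts far agents with probability at most $1/3$.

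It is therefore enough to construct two random instances. The first is Bayesian, the second is far with probability $1-o(1)$, and their $q$-round transcripts are within total variation distance $1/4$. In each part, we take the growing parameter to be large.

### B.1 Proof of Parts 1 and 2 of Theorem 5.1

**The instances.** Write likelihood vectors as $\ell=\mathbf 1+x$ with $x\in\mathbf 1^\perp$. Let $m=\lfloor(d-2)/2\rfloor$ and $\gamma=\sqrt{12d\sigma}$. Choose a uniformly random orthonormal system in $\mathbf 1^\perp$, consisting of a vector $v$ and bases of $m$ planes. Let $(r_j,\phi_j)$ be the polar coordinates of the projection of $x$ onto plane $j$. For $k\in\{1,3\}$, define

$$\Psi_k(x)=\sum_{j=1}^m r_j\cos(k\phi_j).$$

This function is $3\sqrt d$-Lipschitz, and each summand is odd and positively homogeneous. *Agent $k$* takes action 1 if $\langle v,x\rangle+\gamma\Psi_k(x)>0$, and action 0 otherwise. Since $\Psi_1$ is linear, agent 1 is Bayesian.

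Nature chooses a uniform plane, a uniform point $y$ on its circle of radius $1/2$, and a uniform $\xi$ in the ball of radius $\gamma^2$ in $\mathbf 1^\perp$. It uses the binary scheme with likelihood vectors $\mathbf 1\pm(y+\xi)$. By symmetry, the realized $x$ is distributed as $y+\xi$. This environment is 2-bounded, and it is $\sigma$-smooth by Lemma 2.2.

**Agent 3 is far.** Fix the plane and $\xi$, and let $\phi$ be the angle of $y$. The agent's score is within $\gamma^2+3\gamma^3\sqrt d\le2\gamma^2$ of $(\gamma/2)\cos3\phi$. So the action is the indicator of $\cos3\phi>0$, except with probability $O(\gamma)$.

For any $W$, the angles at which action 1 is uniquely optimal form an arc. On the six angles $\phi+i\pi/3$, the sign of $\cos3\phi$ alternates, so the indicator of an arc gets at least two of them wrong. Agent 3 is therefore $(1/3-O(\gamma))$-far.

**The transcripts are close.** Draw $q$ observations $(y_i,\xi_i)$ in advance. They lie in distinct planes except with probability $q^2/m$, and we condition on this event. Reveal all $y_i$, $\xi_i$ and $\Psi_k(y_i)$ to the principal.

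The joint law of these data and $v$ is the same for both values of $k$. Indeed, given the angles of the $y_i$, the system $(v,2y_1,\dots,2y_q)$ is uniformly random and orthonormal. Moreover, $\cos\phi$ and $\cos3\phi$ have the same law for a uniform angle $\phi$. Given the data, $v$ is uniform on the unit sphere of the subspace of $\mathbf 1^\perp$ orthogonal to all $y_i$.

Let $P$ be the projection onto the span of the $y_i$. The *ideal agent* takes action 1 if $\langle v,x\rangle+\gamma\Psi_k(Px)>0$. Since

$$\Psi_k\Big(\sum_ic_iy_i\Big)=\sum_ic_i\Psi_k(y_i),$$

the ideal agent is determined by $v$ and the revealed data. Its transcript thus has the same law for $k=1$ and $k=3$.

Fix any $x$. If $x=Px$, agent $k$ and the ideal agent agree at $x$. Otherwise, let $z=(x-Px)/\|x-Px\|_2$. By the Lipschitz bound, they can disagree only if

$$\left|\langle v,z\rangle+\frac{\gamma\Psi_k(Px)}{\|x-Px\|_2}\right|\le3\gamma\sqrt d .$$

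Given the data, this has probability at most $6\gamma d\le21\sigma^{0.35}$, where we used $d\le\sigma^{-1/10}$.

Now also fix the principal's coins and the randomness that generates states and signals. The test becomes a binary decision tree with fewer than $2^q$ nodes. Each node is labeled by a likelihood vector that does not depend on $v$. A union bound over the nodes shows that the two transcripts are within distance

$$q^2/m+42\sigma^{0.35}\,2^q .$$

This is at most $1/4$ when $q\le\min\{\frac14\log_2(1/\sigma),\ \sqrt d/10\}$, which proves part 1.

If the principal only observes, the tree contains just $q$ distinct likelihood vectors. Then $2^q$ can be replaced by $q$, which proves part 2. ∎

### B.2 Proof of Part 3 of Theorem 5.1

In the environment, $\ell=0.99\,d\,e_j+0.01\cdot\mathbf 1+\xi$, where $j$ is uniform and $\xi$ is uniform in the ball of radius $0.01$ in $\mathbf 1^\perp$. It is $d$-bounded, and it is $1/(600d^2)$-smooth by Lemma 2.2. Let $p=\ell/d$ be the posterior.

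The first agent draws $g\sim N(0,I_d)$ once, and takes action 1 if $\langle g,p\rangle>1$. This agent is Bayesian. The second agent redraws $g$ in every round. Everyday evidence has $\|p\|_2\in[0.99,1]$, so the second agent takes action 1 with a probability between $0.15$ and $0.16$ on each piece of it. That agent is $0.15$-far.

Run the test on the first agent and consider any of the first $q$ rounds, with posterior $p$. Let $P$ be the projection onto the span of the earlier posteriors. Each round tests $g$ along one direction chosen from the past. So, given the past and $Pg$, the vector $(I-P)g$ is standard Gaussian in the orthogonal complement. Also, $\mathbb E\|Pg\|_2^2\le q$.

Let $g'$ be an independent standard Gaussian vector, and let $\tilde g=Pg'+(I-P)g$. Given the transcript and the current evidence, $\tilde g$ is standard Gaussian. Hence the answer computed from $\tilde g$ has the law of the second agent's answer.

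Let $z=g-\tilde g$, so that $\mathbb E\|z\|_2^2\le2q$. Whatever the principal does, the posterior has mean $\mu_0$ given the past, $g$ and $g'$. Jensen's inequality gives

$$\mathbb E\langle z,p\rangle^2\le\mathbb E\sum_\theta p(\theta)z(\theta)^2=\mathbb E\|z\|_2^2/d\le2q/d .$$

Every centered Gaussian has density at most $1/2$ on $[1/2,3/2]$. So, for $\tau\le1/2$, the answers from $g$ and $\tilde g$ differ with probability at most

$$\Pr[|\langle\tilde g,p\rangle-1|\le\tau]+\Pr[|\langle z,p\rangle|>\tau]\le\tau+\frac{2q}{d\tau^2}.$$

Take $\tau=(q/d)^{1/3}$ and sum over the rounds. The transcripts are within distance $3q^{4/3}d^{-1/3}$, which is at most $1/4$ when $q\le d^{1/4}/10$. ∎

### B.3 Proof of Part 4 of Theorem 5.1

We may assume that $n$ is even, by making one action dominated if necessary. Let the posterior probability of the first state be uniform on $[0,1]$. This environment is 2-bounded, and it is $1/20$-smooth by Lemma 2.2. Divide $[0,1]$ into $n$ equal cells.

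The first agent assigns actions to cells by a uniformly random bijection. This agent is Bayesian: take as payoffs the tangents to a parabola at the midpoints of the cells. The second agent uses a uniformly random perfect matching of the cells, and assigns distinct uniformly random actions to the pairs.

Until two matched cells have been visited, each new cell shows a uniformly random unseen action under either agent. So the transcripts are within distance $q^2/(n-q)$.

It remains to show that the second agent is far. In expectation, at most 20 matched pairs have fewer than 10 cells between them. With probability $1-o(1)$, there are therefore at most $n/10$ such pairs.

For any $W$, the sets on which the different actions are uniquely optimal are disjoint intervals. At most $n/10$ of these intervals can meet both cells of one of the remaining pairs. Each of the $n/2$ actions in use is explained on a set of measure at most $1/n$, or at most $2/n$ if its interval meets both of its cells. So $W$ explains at most a fraction $1/2+1/10+1/10$ of the decisions, and the agent is $0.3$-far. ∎
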